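\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}\def\bC{\mathbb{C}}\def\bE{\mathbb{E}}\def\bN{\mathbb{N}}
\def\cC{\mathcal{C}}\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}\def\cJ{\mathcal{J}}\def\cK{\mathcal{K}}\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}\def\cQ{\mathcal{Q}}\def\cV{\mathcal{V}}
\def\eps{\varepsilon}\def\ph{\varphi}
\DeclareMathOperator{\tr}{tr}
\newcommand{\dG}{d\Gamma}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The Condensation Transition of Rashba Bosons\\ in the Weak Coupling Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
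We study a three dimensional Bose gas with Rashba spin-orbit coupling, at positive temperature and in the thermodynamic limit. The kinetic energy is minimal on a circle, and the ideal gas does not condense. For a repulsive interaction of strength $g$, we compute the pressure in the critical window with an error $o(g)$. In the limit $g\to0$, the density and the condensate density jump at a critical chemical potential. This proves, in the weak coupling limit, the first order transition predicted by Ozawa and Baym.
\end{abstract}

\section{Introduction and main result}

We study bosons with two internal states on the three dimensional torus $\Lambda$ of side length $L$, in the presence of Rashba spin-orbit coupling. In suitable units, the Hamilton operator for $N$ particles is
\begin{equation}\label{eq:H}
H_N=\sum_{j=1}^N h(-i\nabla_{x_j})+g\sum_{i<j}^N v(x_i-x_j),\qquad h(p)=p^2-2(p_1\sigma_1+p_2\sigma_2)+1 .
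\end{equation}
It acts on the $N$-th symmetric tensor power of $L^2(\Lambda;\bC^2)$. Here $\sigma_1,\sigma_2$ are Pauli matrices and $g>0$ is a small coupling constant. We assume that $v$ is continuous, radial and compactly supported, with
\begin{equation}\label{eq:v}
v\ge0,\qquad \widehat v\ge0,\qquad \widehat v(0)=\int v(x)\,dx=1 .
\end{equation}
The temperature $T=1/\beta>0$ is arbitrary and fixed. The pressure and the density at chemical potential $\mu$ are
\[ P(g,\mu,L)=\frac{T}{L^3}\log\sum_{N\ge0}\tr e^{-\beta(H_N-\mu N)},\qquad \rho(g,\mu,L)=\partial_\mu P(g,\mu,L). \]

Write $(p_1,p_2)=p_\perp(\cos\theta,\sin\theta)$. The lower eigenvalue of $h(p)$ and its eigenvector are
\[ \eps(p)=(p_\perp-1)^2+p_3^2,\qquad \chi_\theta=2^{-1/2}(1,e^{i\theta}), \]
and the upper eigenvalue is at least one. The kinetic energy therefore vanishes on the circle $\cC$ of momenta $k_\theta=(\cos\theta,\sin\theta,0)$. At low energy the density of states is constant, equal to $1/4\pi$. Consequently, the ideal gas with chemical potential $-g$ has the density
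\begin{equation}\label{eq:rhog}
\rho_g=\int\tr n(p)\frac{dp}{(2\pi)^3}=D\log\frac1g+O(1),\qquad n(p)=\frac1{e^{\beta(h(p)+g)}-1},\qquad D=\frac T{4\pi}.
\end{equation}
Since $\rho_g$ diverges as $g\to0$, the ideal gas does not condense at any positive temperature.

Stanescu, Anderson and Galitski \cite{SAG} pointed out this fact. They also noted the analogy with Brazovskii's theory of weak crystallization \cite{Br}, in which a large set of soft modes makes a transition discontinuous. Ozawa and Baym \cite{OB} studied the interacting gas in the Bogoliubov-Hartree-Fock approximation. They predicted that the repulsion restores condensation, that the transition is of first order with a jump of the condensate density, and that for strong spin-orbit coupling the critical temperature is linear in the density. Such a prediction needs to be justified. For the usual Bose gas, the same approximation produces a first order transition that is an artifact, and Ozawa and Baym gave a physical argument that the two cases differ. Moreover, Jakubczyk and Napi\'orkowski \cite{JN} found that, in a model with interactions of infinite range, condensates on the circle $\cC$ are not stable at any $T>0$. We are not aware of a rigorous result on this question.

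For the dispersion $p^2$ much more is known. The first correction to the free energy of the dilute gas was obtained by Seiringer \cite{Sei} and Yin \cite{Yin}, and condensation at positive temperature in the thermodynamic limit is the subject of the recent preprint \cite{OAI}. In bounded domains, Lewin, Nam and Rougerie \cite{LNR} and Fr\"ohlich, Knowles, Schlein and Sohinger \cite{FKSS} showed that close to the transition the gas is described by a classical field, whose law is not Gaussian. Fluctuations of this kind are what invalidates Hartree-Fock theory in the critical window of the usual gas. We prove that for \eqref{eq:H}, in contrast, Hartree-Fock theory becomes exact as $g\to0$ in the whole critical window, with the thermodynamic limit taken first.

To locate the window, we introduce the self-energy of the ideal gas and its value on $\cC$,
\begin{equation}\label{eq:Sigma}
\Sigma(p)=\rho_g+\int\widehat v(p-p')\,n(p')\frac{dp'}{(2\pi)^3},\qquad e_g=\av{\chi_\theta,\Sigma(k_\theta)\chi_\theta}.
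\end{equation}
The number $e_g$ is of order $\log(1/g)$. It does not depend on $\theta$, by rotation symmetry. For $t\in\bR$ we set
\[ \mu_g(t)=g(e_g+t),\qquad P_g(t)=P^{\rm id}_g+g(e_g+t+1)\rho_g-\frac g2\int\tr\big[\Sigma(p)n(p)\big]\frac{dp}{(2\pi)^3}, \]
where $P_g^{\rm id}$ is the pressure of the ideal gas with chemical potential $-g$.

The correction to the explicit quantity $P_g(t)$ is given by a variational problem on the circle. Its variables are a condensate density $\alpha\ge0$ and a finite signed measure $s$. The measure describes the angular distribution of the thermal particles, relative to the ideal gas. We identify functions with measures through $d\theta/2\pi$, and we write $\av s$ for the total mass of $s$ and $\av{r,s}=\int r\,ds$. Let
\[ J(\theta)=\widehat v(k_\theta-k_0)\cos^2(\theta/2) \]
and
\begin{equation}\label{eq:F}
\begin{split}
\cQ_t(s,\alpha)&=\tfrac12\big(\alpha+\av s\big)^2-t\big(\alpha+\av s\big)+\tfrac12\av{J*s,s}+\alpha\,(J*s)(0),\\
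\cF_t(s,\alpha)&=D\av{e^{-s_{\rm ac}/D}-1}+\cQ_t(s,\alpha).
\end{split}
\end{equation}
Here $s_{\rm ac}$ is the density of the absolutely continuous part of $s$. We put $\cF_t=+\infty$ unless the singular part of $s$ is non-negative. Finally, let
\[ f_t(\alpha)=\min_s\cF_t(s,\alpha),\qquad F(t)=\min_{\alpha\ge0}f_t(\alpha), \]
and let $\alpha_-(t)$ and $\alpha_+(t)$ be the smallest and the largest minimizer of $f_t$. The function $F$ is concave. In the following theorem, limit points always refer to the limit $L\to\infty$ followed by $g\to0$.

\begin{theorem}\label{thm:main}
Let $T>0$, and let $v$ be continuous, radial and compactly supported, satisfying \eqref{eq:v}.
\begin{itemize}
\item[a)] For every $t\in\bR$,
\begin{equation}\label{eq:main}
\lim_{g\to0}\,\limsup_{L\to\infty}\ \frac1g\,\Big|P(g,\mu_g(t),L)-P_g(t)+gF(t)\Big|=0 .
\end{equation}
All limit points of $\rho(g,\mu_g(t),L)-\rho_g$ lie in $[-F'(t-),-F'(t+)]$.
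\item[b)] There is $t_c\in\bR$ such that $\alpha_+(t)=0$ for $t<t_c$ and $\alpha_-(t)>0$ for $t>t_c$. Moreover,
\[ F'(t_c+)<F'(t_c-),\qquad \liminf_{t\downarrow t_c}\alpha_-(t)>0 . \]
\item[c)] For $\kappa>0$, consider the density of particles with kinetic energy at most $\kappa g$, in the Gibbs state with chemical potential $\mu_g(t)$. Let $\rho^\kappa_-(t)$ and $\rho^\kappa_+(t)$ be its smallest and largest limit point. Then
\[ \alpha_-(t)\le\lim_{\kappa\to0}\rho_-^\kappa(t)\le\lim_{\kappa\to0}\rho_+^\kappa(t)\le\alpha_+(t). \]
\end{itemize}
\end{theorem}

{\it Remarks:} 1) Across an interval of chemical potentials of length $o(g)$ around $\mu_g(t_c)$, the density increases by an amount of order one, and a condensate with density of order one appears. The densities on the two sides are $\rho_g-F'(t_c\mp)+o(1)$. By \eqref{eq:rhog}, to leading order the transition takes place when $T=4\pi\rho/\log(1/g)$.

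2) The theorem concerns the limit $g\to0$. We do not prove that the pressure has a singularity at a fixed $g>0$. Condensation in part c) means the occupation of an energy shell that is much thinner than the interaction energy $g$. We make no claim about the occupation of a single mode.

3) When the range of $v$ tends to zero, $J(\theta)$ tends to $\cos^2(\theta/2)$. For this kernel the Euler-Lagrange equations can be solved. Minimizers with $\alpha>0$ have the form
\[ e^{-s(\theta)/D}=\frac{Dz}{(1-z)^2}\,|1+ze^{i\theta}|^2,\qquad \alpha=\frac{Dz(1+z)^2}{(1-z)^2},\qquad 0<z<1 . \]
A numerical comparison with the branch $\alpha=0$ gives $z\approx0.40$ at $t_c$. The condensate density then jumps by about $2.1\,D$, and the density by about $0.68\,D$. These values are not used below.

\medskip

We now describe the proof. A quasi-free trial state gives the lower bound on the pressure. For the opposite bound, we measure the Gibbs state in coherent states, as in \cite{Sei,LNR}, and obtain a classical random field. Its variance diverges like $\log(1/g)$. We integrate out the modes with kinetic energy above $Kg$, one scale at a time, by means of Talagrand's transport inequality. The total error is small for large $K$, uniformly in $g$. This step is related to the variational treatment of the $\Phi^4_2$ model by Barashkov and Gubinelli \cite{BG}.

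The remaining modes are not close to equilibrium with the ideal gas, because their relative entropy per mode is of order one. Here we use the curvature of $\cC$. We condition on a sequence of very noisy observations of the field, which costs almost no entropy. This way of decomposing a measure is taken from Eldan \cite{El} and from El Alaoui and Montanari \cite{EM}. Our main observation is that, in the limit $g\to0$, the conditioned field is exactly Gaussian on bounded sets. The reason is that two different translates of $\cC$ meet in at most two points. Arguments that deduce Gaussianity from a thin spectrum go back to Foia\c s and Str\u atil\u a \cite{FS} in ergodic theory; see also \cite{LPT}. The conditional mean plays the role of the condensate. We compute the interaction with Wick's rule and we bound the entropy with the Golden-Thompson inequality.

The functional \eqref{eq:F} describes a condensate in a single plane wave. At the mean-field level, plane waves are degenerate with stripes, i.e.\ with superpositions of the momenta $\pm k_\theta$; see \cite{BPG}. Stripes induce pairing among the thermal particles. We take this into account through an $SU(2)$ symmetry of the classical field, which maps stripes to plane waves.

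In Section \ref{sec:fock} we fix the notation and collect our tools. Section \ref{sec:free} introduces the free energy functionals $\cJ$ and $\cJ_K$ and states the two main estimates, Prop.~\ref{prop:high} and Prop.~\ref{prop:low}. After deriving bounds on the Gibbs state in Section \ref{sec:apriori}, we prove parts a) and b) of Theorem \ref{thm:main} in Section \ref{sec:proof}. The two main estimates are shown in Sections \ref{sec:high} and \ref{sec:low}. Appendix \ref{app:cond} contains the proof of part c), and Appendix \ref{app:F} the analysis of \eqref{eq:F}.

\section{Fock space and Wick ordering}\label{sec:fock}

We fix $t\in\bR$ and write $\ell=\log(1/g)$. Constants $c,C>0$ may depend on $T$, $v$ and $t$. It is enough to work along sequences with $g\to0$ and $L\ge L_0(g)$, for a function $L_0$ of our choice. All limits and all symbols $o(1)$ refer to such sequences. We choose $L_0$ so large that the integrals in \eqref{eq:rhog}, \eqref{eq:Sigma} and $P_g(t)$ differ from the corresponding sums on the torus by at most $g^2$. We also require $g^{1/2}L_0(g)\to\infty$. Then
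\begin{equation}\label{eq:count}
\frac{T}{gL^3}\sum_{p\in\frac{2\pi}L\mathbb Z^3}\delta_{(\eps(p)/g,\,\theta(p))}\ \longrightarrow\ D\,dy\,\frac{d\theta}{2\pi}
\end{equation}
vaguely on $[0,\infty)\times S^1$.

On the bosonic Fock space over $L^2(\Lambda;\bC^2)$, let $\dG(b)$ be the second quantization of a one-particle operator $b$, let $\cN=\dG(1)$, and let $\cV$ be the second quantization of $v(x-y)$. We denote by $\Gamma$ the Gibbs state of $\dG(h)+g\cV-\mu_g(t)\cN$. We denote by $\Gamma_0$ the Gibbs state of $\dG(\omega)$, where $\omega=h+g$. Both states are translation invariant, and the one-particle density matrix of $\Gamma_0$ is $n$. Wick ordering with respect to $\Gamma_0$ gives
\begin{equation}\label{eq:wick}
\wick{\dG(b)}=\dG(b)-\tr bn,\qquad \wick{\cV}=\cV-\dG(\Sigma)+\tfrac12\tr\Sigma n .
\end{equation}
From here on, $\Sigma$ is defined with the sum on the torus.

\medskip

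We will need a local form of the interaction. Let $B$ be a cube centered at the origin and containing the support of $v$. Let $w(x)=v(x)/|B\cap(B+x)|$, and let $\cK=L^2(B;\bC^2)$, with norm $\|\cdot\|$. For $X\in\cK$ we define
\[ Q(X)=\frac12\int_{B\times B}w(x-y)|X(x)|^2|X(y)|^2dxdy,\qquad U(X)=Q(X)-\frac{t+1}{|B|}\|X\|^2 . \]
The function $w$ is bounded and non-negative, and $w\ge c$ near the origin. Dividing $B$ into small cubes, we find
\begin{equation}\label{eq:coerc}
c\|X\|^4\le Q(X)\le C\|X\|^4 .
\end{equation}
For a trace class operator $\gamma\ge0$ on $\cK$, let $Y_\gamma$ be the centered, phase invariant Gaussian vector with covariance $\gamma$. The Wick ordered polynomial $U_\gamma$ is defined by $\bE\,U_\gamma(X+Y_\gamma)=U(X)$. It has the form
\begin{equation}\label{eq:Ugamma}
U_\gamma(X)=U(X)-\av{X,\Sigma_\gamma X}+\tfrac12\tr\Sigma_\gamma\gamma+\frac{t+1}{|B|}\tr\gamma .
\end{equation}
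Here $\Sigma_\gamma$ is the sum of the direct and the exchange operator associated with $w$ and $\gamma$. It is linear in $\gamma$, with $\|\Sigma_\gamma\|\le2\|w\|_\infty\|\gamma\|_1$. Note that $\bE\,U_{\gamma+\gamma'}(X+Y_{\gamma'})=U_\gamma(X)$.

Let $\gamma_*=1_Bn1_B$, and let $O$ be the normally ordered operator with symbol $U_{\gamma_*}$ on the Fock space over $\cK$. The integral of the translates of $O$ over $\Lambda$ equals $\wick\cV-(t+1)\wick\cN$. Hence
\begin{equation}\label{eq:O}
L^{-3}\av{\wick\cV-(t+1)\wick\cN}_\Gamma=\av O_\Gamma .
\end{equation}

Transport inequalities only control second moments. For this reason we truncate $U_\gamma$, setting
\[ W_{\gamma,R}(X)=\min\big\{U_\gamma(X),\,R(1+\|X\|^2)\big\}. \]

\begin{lemma}\label{lm:trunc}
Let $R$ be large enough, and let $\gamma,\gamma'\ge0$ have trace at most $R^{1/8}$.
\begin{itemize}
\item[i)] We have $W_{\gamma,R}\ge-C(1+\tr\gamma)^2$ and
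\[ |W_{\gamma,R}(X)-W_{\gamma',R}(X')|\le CR\,(1+\|X\|+\|X'\|)\|X-X'\|+CR\,\|\gamma-\gamma'\|_1 . \]
\item[ii)] Let $Y$ be a centered Gaussian vector in $\cK$, not necessarily phase invariant, with $\bE\|Y\|^2\le R^{1/8}$. Then
\[ \bE\,W_{\gamma,8R}(X+Y)\ge\min\{Q(X),2R(1+\|X\|^2)\}+\big[\bE\,U_\gamma(X+Y)-Q(X)\big]-R^{-1}. \]
\item[iii)] If $\tr(\gamma+\gamma')\le R^{1/8}$, then $\bE\,W_{\gamma+\gamma',8R}(X+Y_{\gamma'})\ge W_{\gamma,R}(X)-R^{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:Ugamma} and Wick's rule,
\begin{equation}\label{eq:lower-order}
|U_\gamma(X)-Q(X)|+|\bE\,U_\gamma(X+Y)-Q(X)|\le R^{1/2}(1+\|X\|^2).
\end{equation}
The lower bound in i) follows from \eqref{eq:coerc} and \eqref{eq:Ugamma}. If $U_\gamma(X)\le R(1+\|X\|^2)$, then $\|X\|^2\le CR$. On this ball, $\|\nabla U_\gamma(X)\|\le CR\|X\|$ and $|U_\gamma-U_{\gamma'}|\le CR\|\gamma-\gamma'\|_1$. This proves i).

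For ii), let $\Omega$ be the event $\|Y\|\le R^{1/4}$. Its complement has probability at most $C\exp(-cR^{3/8})$. If $\|X\|\ge R^{1/3}$, then on $\Omega$ the two ratios
\[ \frac{U_\gamma(X+Y)}{Q(X)},\qquad \frac{1+\|X+Y\|^2}{1+\|X\|^2} \]
tend to one as $R\to\infty$, uniformly in $X$.

Suppose first that $Q(X)\le4R(1+\|X\|^2)$, so that $\|X\|^2\le CR$. Then $W_{\gamma,8R}(X+Y)=U_\gamma(X+Y)$ on $\Omega$. For $\|X\|\ge R^{1/3}$ this follows from the two ratios, and for $\|X\|<R^{1/3}$ from \eqref{eq:coerc} and \eqref{eq:lower-order}. The error coming from $\Omega^c$ is smaller than $R^{-1}$, and ii) follows.

Suppose now that $Q(X)>4R(1+\|X\|^2)$, so that $\|X\|^2\ge cR$. The two ratios and the lower bound in i) give $\bE\,W_{\gamma,8R}(X+Y)\ge3R(1+\|X\|^2)$. By \eqref{eq:lower-order}, this again implies ii). Part iii) follows from ii) and \eqref{eq:lower-order}.
\end{proof}

Next we associate a random field $\psi$ with $\Gamma$. For every finite dimensional subspace of $L^2(\Lambda;\bC^2)$, the projection of $\psi$ onto the subspace is distributed according to the Husimi function (the diagonal in coherent states) of the corresponding reduced state. These laws are consistent and translation covariant. The same construction for $\Gamma_0$ gives the phase invariant Gaussian field with covariance $1+n$. For $K>0$, we set
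\[ \psi_K={\bf 1}(h\le gK)\,\psi . \]
This is a stationary random trigonometric polynomial. We denote its law by $\nu_K$, and the corresponding Gaussian law by $\nu_K^0$. Whenever a field is inserted in $Q$, $U$, $W$ or $\|\cdot\|$, it is first restricted to $B$. Let $\gamma_K$ be the covariance of this restriction under $\nu^0_K$. For $2\le K\le1/g$ we have $\tr\gamma_K\le C\log K$.

We write $\cH(\cdot|\cdot)$ for both the quantum and the classical relative entropy. Besides the Gibbs variational principle and the chain rule, we use three known inequalities.
\begin{itemize}
\item Measurements decrease the relative entropy \cite{Lin}. In particular, $\cH(\nu_K|\nu_K^0)\le\cH(\Gamma|\Gamma_0)$.
\item Talagrand's inequality \cite{Tal}: let $\nu^0$ be a Gaussian law on a finite dimensional space, with covariance at most $a$. Every law $\nu$ can be coupled to $\nu^0$ with mean square distance at most $2a\,\cH(\nu|\nu^0)$.
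\item The Golden-Thompson inequality \cite[Chapter 8]{Si}: $\tr e^{-(A_1+A_2)}\le\tr e^{-A_1}e^{-A_2}$ for self-adjoint $A_1,A_2$, with $A_2$ bounded and $e^{-A_1}$ trace class.
\end{itemize}

\section{Free energy functionals}\label{sec:free}

For a state $\Gamma'$ on the Fock space, we define
\[ \cJ(\Gamma')=\frac T{gL^3}\cH(\Gamma'|\Gamma_0)+\frac1{L^3}\av{\wick\cV-(t+1)\wick\cN}_{\Gamma'}, \]
and we write $\cJ=\cJ(\Gamma)$. Let $b=\Sigma-e_g$. The Gibbs variational principle and \eqref{eq:wick} give
\begin{equation}\label{eq:var}
\frac{P_g(t)-P(g,\mu_g(t),L)}g=\min_{\Gamma'}\Big[\cJ(\Gamma')+L^{-3}\av{\wick{\dG(b)}}_{\Gamma'}\Big]+o(1),
\end{equation}
and the minimum is attained at $\Gamma$. We will compare $\cJ$ with the classical free energies
\begin{equation}\label{eq:JK}
\cJ_K=\cE_K+\bE\,W_{\gamma_K,R}(\psi_K),\qquad \cE_K=\frac T{gL^3}\cH(\nu_K|\nu^0_K).
\end{equation}
In the definition of $\cJ_K$, we always take $R=8^j$ with $j\in\bN$, and $K=R^{10}$.

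The properties of the limiting functional \eqref{eq:F} that we need are listed in the next lemma, which is proved in Appendix \ref{app:F}. We write $|s|$ for the total variation norm, and we set
\[ \Phi(r)=D(r-1-r\log r),\qquad r\ge0 . \]

\begin{lemma}\label{lm:F}
The following statements hold, with constants that are locally uniform in $t$.
\begin{itemize}
\item[i)] We have $\cF_t(s,\alpha)\ge c(\alpha+|s|)^2-C$. The functional is lower semicontinuous in $(t,s,\alpha)$, for the weak-$*$ topology in $s$. The minima defining $f_t$ and $F$ are attained. Moreover $F(t)\le0$, and $F(t)$ is the infimum of $\cF_t$ over $\alpha\geq 0$ and smooth $s$.
\item[ii)] Let $s$ minimize $\cF_t(\cdot,\alpha)$. Then
\[ r_{t,\alpha}:=-t+\alpha+\av s+J*s+\alpha J \]
equals $e^{-s_{\rm ac}/D}$ almost everywhere. It does not depend on the choice of $s$, it is continuous in $(t,\alpha,\theta)$, and $|s|+\|r_{t,\alpha}\|_\infty\le C(1+\alpha)$. For every finite signed measure $s'$,
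\begin{equation}\label{eq:dual}
\cQ_t(s',\alpha)-\av{r_{t,\alpha},s'}+\av{\Phi(r_{t,\alpha})}\ge f_t(\alpha).
\end{equation}
\item[iii)] If $\cF_t(s,\alpha)=F(t)$, then $s$ is absolutely continuous.
\item[iv)] The assertions in part b) of Theorem \ref{thm:main} hold.
\end{itemize}
\end{lemma}

The first main estimate removes the modes with kinetic energy above $Kg$.

\begin{prop}\label{prop:high}
For every sufficiently large $K=R^{10}$, independent of $g$, we have
\[ \cJ_K\le\cJ+4R^{-1}+o(1). \]
\end{prop}

The second main estimate deals with the remaining modes. It includes a perturbation, of strength $\lambda$, which is only needed for part c) of Theorem \ref{thm:main}. For $0<\kappa\le1/4$, let
\begin{equation}\label{eq:Flambda}
\begin{gathered}
F^0=F(t),\qquad F^{\kappa}=\inf_{\alpha\ge0}\big\{f_t(\alpha)+\kappa\alpha\big\},\\
F^{-\kappa}=\inf_{\alpha\ge0}\big\{f_{t+\kappa}(\alpha)-D\kappa\av{\log(r_{t+\kappa,\alpha}+2\kappa)}\big\}.
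\end{gathered}
\end{equation}

\begin{prop}\label{prop:low}
Let $0<\kappa\le1/4$ and $\lambda\in\{0,\kappa,-\kappa\}$. Let $K=R^{10}$ be sufficiently large and independent of $g$. Along every sequence on which $\cJ_K$ is bounded above,
\[ \liminf\big(\cJ_K+\lambda\,\bE|\psi_\kappa(0)|^2\big)\ge F^\lambda-CR^{-1}(\log K)^9 . \]
\end{prop}

We postpone the proofs of the two propositions to Sections \ref{sec:high} and \ref{sec:low}, and we first derive the asymptotics of the pressure from them.

\section{Bounds on the Gibbs state}\label{sec:apriori}

We begin with rough estimates, in which powers of $\ell=\log(1/g)$ are lost.

\begin{lemma}\label{lm:apriori}
We have
\[ \cH(\Gamma|\Gamma_0)\le Cg\ell^2L^3,\qquad \av\cN_\Gamma\le C\ell L^3,\qquad \av{\dG({\bf 1}(|p|>\ell))}_\Gamma\le Cg\ell^2L^3 . \]
\end{lemma}

\begin{proof}
The quantity $T\cH(\Gamma'|\Gamma_0)+g\av{\cV-(e_g+t+1)\cN}_{\Gamma'}$ is minimal at $\Gamma'=\Gamma$. At $\Gamma'=\Gamma_0$ it is at most $Cg\ell^2L^3$. Since $\widehat v\ge0$, we have $\cV\ge\cN^2/2L^3-v(0)\cN/2$. With $|e_g|\le C\ell$, the first two bounds follow. The variational principle also gives
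\[ \frac\beta2\av{\dG(\omega{\bf 1}(|p|>\ell))}_\Gamma\le\cH(\Gamma|\Gamma_0)+C\sum_{|p|>\ell}e^{-\beta\eps(p)/2}, \]
which implies the third bound.
\end{proof}

The operator $b=\Sigma-e_g$ has norm of order $\ell$, but its expectation vanishes on the zero modes of $h$. This is enough to discard it in \eqref{eq:var}.

\begin{lemma}\label{lm:b}
We have $L^{-3}\av{\wick{\dG(b)}}_\Gamma\ge-Cg^{1/4}\ell^2$.
\end{lemma}

\begin{proof}
The symbol $b(p)$ and its gradient are bounded by $C\ell$, and $|p-k_{\theta(p)}|^2=\eps(p)$. Hence
\begin{equation}\label{eq:b--}
|\av{\chi_{\theta(p)},b(p)\chi_{\theta(p)}}|\le C\ell\,(\eps(p)+g)^{1/2}.
\end{equation}
Since the upper eigenvalue of $h(p)$ is at least one, it follows that
\[ \|\omega(p)^{-1/2}b(p)\,\omega(p)^{-1/2}\|\le C\ell\,(\eps(p)+g)^{-1/2}. \]
In particular, $\omega_\tau=\omega+\tau b\ge\omega/2$ for $0\le\tau\le\tau_0=g^{3/4}$. By the variational principle,
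\[ T\cH(\Gamma|\Gamma_0)+\tau_0\av{\wick{\dG(b)}}_\Gamma\ge\phi(\tau_0)-\phi(0)-\tau_0\phi'(0),\qquad \phi(\tau)=T\tr\log(1-e^{-\beta\omega_\tau}). \]
The difference quotient of the function $(e^{\beta x}-1)^{-1}$ between two points $0<x\le x'$ is bounded in absolute value by $Ce^{-\beta x/2}/(xx')$. Therefore
\[ |\phi''(\tau)|\le C\sum_pe^{-\beta\eps(p)/4}\,\tr\big(\omega_\tau(p)^{-1}b(p)\big)^2\le C\ell^2\sum_p\frac{e^{-\beta\eps(p)/4}}{\eps(p)+g}\le C\ell^3L^3 . \]
The claim follows from Lemma \ref{lm:apriori}.
\end{proof}

We can now bound the free energy from above.

\begin{prop}\label{prop:upper}
We have
\[ \cJ-o(1)\le\frac{P_g(t)-P(g,\mu_g(t),L)}g\le F(t)+o(1). \]
\end{prop}

\begin{proof}
The first inequality follows from \eqref{eq:var} and Lemma \ref{lm:b}. For the second, fix $K>0$, $\alpha\ge0$ and a smooth function $s$, and let $r=e^{-s/D}$. On the range of ${\bf 1}(h\le gK)$, let $n'$ be the multiplier $(e^{\beta(\eps+gr(\theta))}-1)^{-1}$. On the orthogonal complement, let $n'=n$. Our trial state $\Gamma'$ is the gauge invariant quasi-free state with one-particle density matrix $n'$, displaced by the Weyl operator of
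\[ \ph(x)=\sqrt\alpha\,\chi_{\theta(k)}e^{ik\cdot x}, \]
where $k$ is a lattice momentum closest to $k_0$.

The displacement contributes $\beta\av{\ph,\omega\ph}$ to $\cH(\Gamma'|\Gamma_0)$. Each mode contributes
\[ n'\log\frac{n'}n-(1+n')\log\frac{1+n'}{1+n}. \]
With \eqref{eq:count}, we obtain
\[ \frac T{gL^3}\cH(\Gamma'|\Gamma_0)\to\alpha+D\Big\langle\int_0^K\Big[\log\frac{y+r}{y+1}+\frac{1-r}{y+r}\Big]dy\Big\rangle . \]
As $K\to\infty$, the right side tends to $\alpha+\av s+D\av{r-1}$.

Let $\delta=n'-n$. Its momentum distribution concentrates on $\cC$, with angular density $s_K=D\log\frac{K+r}{(K+1)r}$. By Wick's rule,
\[ \begin{split}
\av{\wick\cV}_{\Gamma'}=\frac12\int v(x-y)\Big[&\big(\alpha+\tr\delta(0,0)\big)^2+\|\delta(x,y)\|_{\rm HS}^2\\
&+2\,{\rm Re}\av{\ph(x),\delta(x,y)\ph(y)}\Big]dxdy .
\end{split} \]
Since $|\av{\chi_\theta,\chi_{\theta'}}|^2=\cos^2((\theta-\theta')/2)$, we conclude that
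\[ L^{-3}\av{\wick\cV-(t+1)\wick\cN}_{\Gamma'}\to\cQ_t(s_K,\alpha)-\alpha-\av{s_K}. \]
By \eqref{eq:b--}, $L^{-3}\av{\wick{\dG(b)}}_{\Gamma'}\to0$. We insert $\Gamma'$ in \eqref{eq:var} and let $K\to\infty$, so that $s_K\to s$ uniformly. This gives the upper bound $\cF_t(s,\alpha)$, and Lemma \ref{lm:F} i) completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Prop.~\ref{prop:upper} and Prop.~\ref{prop:high}, $\cJ_K$ is bounded above for every large $K=R^{10}$. We can thus apply Prop.~\ref{prop:low}. Combining it with Prop.~\ref{prop:high} and letting $K\to\infty$, we find
\begin{equation}\label{eq:lower}
\liminf\big(\cJ+\lambda\,\bE|\psi_\kappa(0)|^2\big)\ge F^\lambda,\qquad \lambda\in\{0,\kappa,-\kappa\}.
\end{equation}
The case $\lambda=0$ and Prop.~\ref{prop:upper} show that
\begin{equation}\label{eq:Jlim}
\lim\cJ=\lim\frac{P_g(t)-P(g,\mu_g(t),L)}g=F(t).
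\end{equation}
This holds along all sequences with $L\ge L_0(g)$, which proves \eqref{eq:main}.

The function $t\mapsto(P_g(t)-P(g,\mu_g(t),L))/g$ is concave, and its derivative is $\rho_g-\rho(g,\mu_g(t),L)$. We bound the derivative on both sides by difference quotients and use \eqref{eq:main}. This gives the statement about the density in part a). Part b) is Lemma \ref{lm:F} iv). Part c) is deduced from \eqref{eq:lower} in Appendix \ref{app:cond}. \qed

\section{Analysis of the high modes}\label{sec:high}

In this section we prove Prop.~\ref{prop:high}. We use the following coupling. Let $K<K'$, with $gK\le1$. Under $\nu^0_{K'}$, the field $\psi_{K'}-\psi_K$ is independent of $\psi_K$, and its covariance is at most $C/gK$. Under $\nu_{K'}$, we apply Talagrand's inequality to the conditional law of $\psi_{K'}-\psi_K$ given $\psi_K$, and then the chain rule. We obtain a Gaussian field $Y$, independent of $\psi_K$ and with covariance $(1+n){\bf 1}(gK<h\le gK')$, such that
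\[ \bE\int_\Lambda|\psi_{K'}-\psi_K-Y|^2\le CL^3(\cE_{K'}-\cE_K)/K . \]
A common, uniformly distributed translation changes neither the law of $\psi_{K'}$ nor the law of $(\psi_K,Y)$. We may therefore assume that the coupling is stationary, so that
\begin{equation}\label{eq:coupling}
\bE\|\psi_{K'}-\psi_K-Y\|^2\le C(\cE_{K'}-\cE_K)/K .
\end{equation}

\subsection{Reduction to a classical field}

Let $K_*=R_*^{10}$ be the largest admissible scale with $gK_*\le1/2$. Then $R_*$ is of order $g^{-1/10}$.

\begin{lemma}\label{lm:top}
We have $\cJ_{K_*}\le\cJ+o(1)$.
\end{lemma}

\begin{proof}
We write $K=K_*$ and $R=R_*$. By \eqref{eq:O} and the monotonicity of the relative entropy, it is enough to show that $\av O_\Gamma\ge\bE\,W_{\gamma_K,R}(\psi_K)-o(1)$.

Let $E$ be the projection in $\cK$ onto the spinors whose components are polynomials of degree at most $C_0\ell$. Its rank is at most $C\ell^3$. If $C_0$ is large, Taylor's formula gives $\|(1-E)e^{ip\cdot x}\chi\|\le g$ for all unit spinors $\chi$ and all $|p|\le\ell$. With translation invariance and Lemma \ref{lm:apriori}, we find
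\begin{equation}\label{eq:Eperp}
\av{\dG(1_B(1-E)1_B)}_\Gamma+\tr(1-E)(\gamma_*+\gamma_K)+\bE\|(1-E)\psi_K\|^2\le Cg\ell^2 .
\end{equation}

The Fock space over $\cK$ is the tensor product of the Fock spaces over $E\cK$ and $(1-E)\cK$. Let $\Pi_0$ be the projection onto the vacuum of the second factor. On the first factor, the operator $\Pi_0O\Pi_0$ has the normal symbol $U_{\gamma_*}$. Hence it has the anti-Wick symbol $U_{\gamma_*+E}$. Let $\widehat W$ be the operator on the first factor with anti-Wick symbol $W_{\gamma_*+E,8R}$. Then
\[ \Pi_0(O-\widehat W)\Pi_0\ge0,\qquad -C\ell^6\le\widehat W\le8R(1+\cN_B+\tr E), \]
where $\cN_B$ is the number of particles in $B$. Both $O$ and $\widehat W$ commute with $\cN_B$.

As in \eqref{eq:coerc}, we have $O\ge c\,\cN_B^2-C\ell\,\cN_B-C\ell^2$. Thus $O\ge\widehat W$ on the sectors with $\cN_B>C_1R$, if $C_1$ is large. On the remaining sectors, the norm of $O-\widehat W$ is at most $CR^2$. With \eqref{eq:Eperp}, we conclude that
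\[ \av O_\Gamma\ge\av{\widehat W}_\Gamma-CR^2\av{1-\Pi_0}_\Gamma^{1/2}\ge\bE\,W_{\gamma_*+E,8R}(E\psi)-o(1). \]

We now use \eqref{eq:coupling}, with $K'$ very large depending on $g$ and $L$. As $K'\to\infty$, the vector $E\psi_{K'}$ converges to $E\psi$ in mean square, and the covariance $\gamma'$ of $EY$ converges to $E(\gamma_*+1-\gamma_K)E$. Moreover, $\cE_{K'}\le C\ell^2$ by Lemma \ref{lm:apriori}. For $K'$ large enough, \eqref{eq:coupling} and \eqref{eq:Eperp} therefore give
\[ \bE\|E\psi-\psi_K-EY\|^2\le Cg\ell^2,\qquad \|\gamma_*+E-\gamma_K-\gamma'\|_1\le Cg^{1/2}\ell^2 . \]
All traces and second moments involved are at most $C\ell^3$. By parts i) and iii) of Lemma \ref{lm:trunc},
\[ \bE\,W_{\gamma_*+E,8R}(E\psi)\ge\bE\,W_{\gamma_K+\gamma',8R}(\psi_K+EY)-o(1)\ge\bE\,W_{\gamma_K,R}(\psi_K)-o(1). \qedhere \]
\end{proof}

\subsection{Proof of Proposition \ref{prop:high}}

We first bound the second moment of $\psi_K$. Under $\nu_K^0$, the logarithm of the expectation of $\exp(\frac{\beta g}4\int_\Lambda|\psi_K|^2)$ is at most $CgL^3\log K$. The variational principle thus gives
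\begin{equation}\label{eq:moment}
\bE|\psi_K(0)|^2\le C(\log K+\cE_K),\qquad 2\le K\le K_* .
\end{equation}
From Lemma \ref{lm:trunc} i), we also have
\begin{equation}\label{eq:EK}
\cE_K\le\cJ_K+C(\log K)^2 .
\end{equation}

Let $K=R^{10}$ and $K'=(8R)^{10}\le K_*$ be two consecutive scales. We apply Lemma \ref{lm:trunc} i) to the coupling \eqref{eq:coupling}, and then Lemma \ref{lm:trunc} iii). With \eqref{eq:moment}, this yields
\[ \begin{split}
\bE\,W_{\gamma_{K'},8R}(\psi_{K'})&\ge\bE\,W_{\gamma_{K'},8R}(\psi_K+Y)-CR\,(\log K+\cE_{K'})^{1/2}\Big(\frac{\cE_{K'}-\cE_K}K\Big)^{1/2}\\
&\ge\bE\,W_{\gamma_K,R}(\psi_K)-R^{-1}-(\cE_{K'}-\cE_K)-CR^{-8}(\log K+\cE_{K'}).
\end{split} \]
Using \eqref{eq:EK} at the scale $K'$, we obtain, for $R$ large enough,
\[ \cJ_K\le\cJ_{K'}+2R^{-1}+R^{-1}\max\{\cJ_{K'},0\}. \]
By Lemma \ref{lm:top} and Prop.~\ref{prop:upper}, we have $\cJ_{K_*}\le F(t)+o(1)\le1/2$. By downward induction over the scales, it follows that $\cJ_K\le\cJ_{K_*}+4R^{-1}\le1$ for all sufficiently large $K\le K_*$. Together with Lemma \ref{lm:top}, this proves the proposition. \qed

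\section{Analysis of the low modes}\label{sec:low}

In this section we prove Prop.~\ref{prop:low}. The scale $K$ is now fixed. We pass to a subsequence along which the lower limit in the proposition is a limit. By \eqref{eq:moment} and \eqref{eq:EK}, $\bE|\psi_K(0)|^2$ is bounded along the sequence.

Let $\Theta\chi=i\sigma_2\overline\chi$ be the time reversal. It is antiunitary, it commutes with $h(-i\nabla)$, and it satisfies $\Theta^2=-1$ and $\av{\chi,\Theta\chi}=0$. For a unit vector $q=(q_1,q_2)\in\bC^2$, we define
\[ \chi^q=q_1\chi+q_2\Theta\chi . \]
These maps form a group of orthogonal transformations of $\bC^2=\bR^4$. Acting pointwise on fields, they commute with $h$ and they preserve $\nu_K^0$. The orbit of the plane wave $\chi_\theta e^{ik_\theta\cdot x}$ consists of the fields
\begin{equation}\label{eq:stripes}
z_1\chi_\theta e^{ik_\theta\cdot x}+z_2\chi_{\theta+\pi}e^{-ik_\theta\cdot x},\qquad |z_1|^2+|z_2|^2=1 .
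\end{equation}

\subsection{The local limit}

Fix $\eta>0$. Let $Y_1,Y_2,\dots$ be independent fields with law $\nu^0_K$, independent also of $\psi_K$. We define the observations and the conditional means
\[ y_j=\psi_K+a_jY_j,\qquad \ph_j=\bE[\psi_K\,|\,y_1,\dots,y_j],\qquad a_j=2^ja_0 . \]
We compare the law of the observations, given $\psi_K$, with the law of the pure noise. This shows that the mutual information between $\psi_K$ and $(y_1,\dots,y_j)$ is at most
\begin{equation}\label{eq:info}
\sum_{i\ge1}a_i^{-2}\,\bE\av{\psi_K,(1+n)^{-1}\psi_K}\le\eta\,\beta gL^3 ,
\end{equation}
if $a_0$ is large enough. The choice of $a_0$ does not depend on $g$, $L$ or $j$.

The spectral measure of a stationary field $\psi$ is the measure $m$ with $\bE\av{\psi(0),\psi(x)}=\int e^{ip\cdot x}dm(p)$. After passing to a subsequence, the spectral measures of $\psi_K$ converge weakly to a finite measure $\overline m$ on $\cC$. For every $k\ge1$, we divide the circle into $2^k$ half-open arcs of equal length, in such a way that no endpoint is an atom of $\overline m$. For such an arc $I$, let $P_I$ be the projection onto the modes with $h\le gK$ and $\theta(p)\in I$.

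We regard $\psi_K$, $Y_j$, $\ph_j$, $P_I\psi_K$ and $P_I\ph_j$ as periodic fields on $\bR^3$. They are jointly stationary, their spectrum lies in a fixed ball, and their second moments are bounded. By the Sobolev embedding, their laws are tight in $C^\infty(\bR^3)$. Along a subsequence, this countable family converges in law to a stationary family. We denote the limit of $\psi_K$ by $\psi$ for the rest of this section, and we keep the names of the other fields. The limit has the following properties.
\begin{itemize}
\item We have $h\psi=h\ph_j=0$. By Fatou's lemma, the spectral measures of $\psi$, $\ph_j$ and of the limits of $P_I\psi_K$, $P_I\ph_j$ are bounded by $\overline m$. Since the endpoints carry no mass, the latter limits are the spectral projections of $\psi$ and $\ph_j$ onto $I$.
\item Each $Y_j$ is a phase invariant Gaussian field, with covariance
\begin{equation}\label{eq:GK}
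\bE\,Y_j(x)Y_j(0)^*=D\log(1+K)\int e^{ik_\theta\cdot x}\chi_\theta\chi_\theta^*\,\frac{d\theta}{2\pi}.
\end{equation}
The operators $\gamma_K$ converge in trace norm to the restriction $\overline\gamma$ of \eqref{eq:GK} to $B$.
\item Let $\cG_j$ be the $\sigma$-algebra generated by the fields $y_i,\ph_i$ with $i\le j$. Then $Y_{j+1}$ is independent of $(\psi,\cG_j)$. Moreover, $\bE[\psi|\cG_j]=\ph_j$. Indeed, this identity can be tested against bounded continuous functions, and the first moments are uniformly integrable.
\end{itemize}

Let $\cG$ be generated by all the $\cG_j$. We define the condensate and the fluctuation field by
\[ \ph=\bE[\psi|\cG],\qquad \xi=\psi-\ph . \]
By martingale convergence, $\ph_j\to\ph$ in mean square.

\subsection{The law of the fluctuation field}

Translations act as a strongly continuous unitary group on the $L^2$ space of the limiting law. Let $\Pi$ and $\cP$ be the spectral projections of this group associated with the sets $\{0\}$ and $\cC$. Then $\Pi$ is the conditional expectation given the translation invariant events. Since $\cG$ is stable under translations, $\Pi$ and $\cP$ commute with $\bE[\,\cdot\,|\cG]$.

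\begin{lemma}\label{lm:gauss}
Conditionally on $\cG$, the field $\xi$ is a centered stationary Gaussian field with values in $\bR^4$. Its conditional covariance is a translation invariant random variable.
\end{lemma}

\begin{proof}
Let $l$ be a real linear functional, depending on the values of a field at finitely many points. Let $f$ be bounded and $\cG_j$-measurable, and set $Y=a_{j+1}Y_{j+1}$. We consider
\[ \Psi=fe^{il(\psi)},\qquad \widetilde\Psi=fe^{il(\psi+Y)+\frac12\bE\,l(Y)^2}=\sum_{k\ge0}\frac{i^k}{k!}\,\Psi\,\wick{l(Y)^k}. \]
The series of Wick powers converges in $L^2$. The variable $\widetilde\Psi$ is $\cG$-measurable, because $\psi+Y=y_{j+1}$.

Let $m_\Psi$ and $m_Y$ be the spectral measures of $\Psi$ and $l(Y)$. By independence, $\Psi\,\wick{l(Y)^k}$ has the spectral measure $k!\,m_\Psi*m_Y^{*k}$. By \eqref{eq:GK}, $m_Y$ is supported on $\cC$ and has no atoms. Hence $m_Y(\cC-p)=0$ for all $p\ne0$. For every finite measure $m$, it follows that $m*m_Y$ has no atoms and that
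\[ (m*m_Y)(\cC)=m(\{0\})\,m_Y(\cC). \]
Therefore $\Pi$ annihilates all terms with $k\ge1$, and $\cP$ annihilates all terms with $k\ge2$. In the term with $k=1$ we split $\Psi=\Pi\Psi+(1-\Pi)\Psi$. By the ergodic theorem, both parts are functions of $(\psi,\cG_j)$, so they are independent of $Y$. We arrive at
\[ \Pi\widetilde\Psi=\Pi\Psi,\qquad \cP\widetilde\Psi=\cP\Psi+i(\Pi\Psi)\,l(Y). \]
Consequently, $\Pi\Psi$ is $\cG$-measurable, and so is
\[ \cP\Psi-i(\Pi\Psi)\,l(\xi)=\cP\widetilde\Psi-i(\Pi\Psi)\,l(y_{j+1}-\ph). \]

The real random variable $l(\xi)$ is orthogonal to $L^2(\cG)$, and $\cP\,l(\xi)=l(\xi)$. Pairing it with the last identity, we find
\[ \bE[l(\xi)\Psi]=i\,\bE[l(\xi)^2\,\Pi\Psi]=i\,\bE[V_l\Psi],\qquad V_l:=\Pi\,\bE[l(\xi)^2|\cG]. \]
By density, this holds for every bounded $\cG$-measurable $f$. For $u\in\bR$, we replace $l$ by $ul$ and $f$ by $fe^{-iul(\ph)}$. Since $V_l$ is $\cG$-measurable, we obtain
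\[ \frac d{du}\bE[e^{iul(\xi)}|\cG]=-uV_l\,\bE[e^{iul(\xi)}|\cG]. \]
Thus $l(\xi)$ is conditionally Gaussian, with the invariant variance $V_l$. As $l$ was arbitrary, the lemma follows.
\end{proof}

We can now identify the variables of the limiting functional. Since $h\xi=0$, for every $q$ there is a random non-negative measure $S^q$ on the circle such that
\[ \bE[\xi^q(x)\xi^q(0)^*|\cG]=\int e^{ik_\theta\cdot x}\chi_\theta\chi_\theta^*\,dS^q(\theta). \]
We define
\[ \alpha=\Pi|\ph(0)|^2,\qquad s^q=S^q-D\log(1+K)\frac{d\theta}{2\pi}. \]
These quantities are translation invariant and $\cG$-measurable. The total mass $\av{S^q}$ does not depend on $q$, and $\bE|\psi(0)|^2=\bE[\alpha+\av{S^q}]$.

\subsection{The entropy}

Let $\lambda_-=\max\{-\lambda,0\}$. For $r\ge\lambda_-$, we set
\[ \Phi_\lambda(r)=\Phi(r)+D\int_0^\kappa\log\Big(1+\frac\lambda{y+r}\Big)dy . \]
Second moments may be lost in the local limit. The terms proportional to $A$ in the next lemma take care of this loss.

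\begin{lemma}\label{lm:entropy}
Let $A\ge1$. Let $q$ be a random unit vector, and let $r$ be a random continuous function on the circle with $\lambda_-\le r\le A$. Assume that $q$ and $r$ are translation invariant and $\cG$-measurable. Then
\[ \begin{split}
\liminf\big(\cE_K&+\lambda\,\bE|\psi_\kappa(0)|^2+A\,\bE|\psi_K(0)|^2\big)\\
&\ge A\,\bE|\psi(0)|^2+\bE\big[(1+\lambda)\alpha+\av{1-r,s^q}+\av{\Phi_\lambda(r)}\big]-\eta .
\end{split} \]
\end{lemma}

\begin{proof}
We fix $j$ and one of the partitions into arcs. To begin with, we let $q$ and the numbers $r_I$ be continuous functions of the fields $(y_i,\ph_i)_{i\le j}$, with the $r_I$ in a compact subset of $(\lambda_-,A+1]$. We do not require them to be invariant. On the torus, we evaluate them on the fields translated by $z$. This defines functions $q(z)$ and $r_I(z)$ on $\Lambda$, which are determined by the observations.

{\it Step 1. Conditioning.} On the range of ${\bf 1}(h\le gK)$, we introduce the multipliers
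\[ d=\frac T{g(1+n)}-1=\frac\eps g+o(1),\qquad d_\lambda=d+\lambda{\bf 1}(\eps\le g\kappa). \]
Since $\lambda\le\kappa$, we have $d_\lambda\ge\lambda-o(1)$. The law $\nu^0_K$ has a density proportional to $\exp(-\beta g\av{\psi_K,(d+1)\psi_K})$.

Let $\xi_j=\psi_K-\ph_j$, and let $\widetilde\nu$ be its conditional law given $y_1,\dots,y_j$. Since $\widetilde\nu$ is centered, the relative entropy of the conditional law of $\psi_K$ equals
\[ \beta g\av{\ph_j,(d+1)\ph_j}+\cH(\widetilde\nu|\nu_K^0). \]
The expectation of this quantity exceeds $\cH(\nu_K|\nu_K^0)$ by the mutual information, which was estimated in \eqref{eq:info}. We bound $\cH(\widetilde\nu|\nu_K^0)$ from below by the variational principle, using the quadratic form
\[ \mathcal B(\xi)=\sum_I\int_\Lambda\big(r_I(z)-1\big)\,\big|(P_I\xi^q)(z)\big|^2_{q=q(z)}\,dz . \]
We find
\begin{equation}\label{eq:ent1}
\begin{split}
\cE_K+\lambda\,\bE|\psi_\kappa(0)|^2+\eta\ge\;&(1+\lambda-o(1))\,\bE|\ph_j(0)|^2\\
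&-L^{-3}\,\bE\,\mathcal B(\xi_j)-\frac T{gL^3}\,\bE\log\mathcal Z ,
\end{split}
\end{equation}
where
\[ \mathcal Z=\int\exp\big(-\beta g\,[\mathcal B(\xi)+\av{\xi,(d_\lambda-d)\xi}]\big)\,d\nu_K^0(\xi). \]

{\it Step 2. The Gaussian integral.} For the arcs $I$ in one half of the circle, let $I'=I+\pi$ and
\[ Z_I=(Z_I^1,Z_I^2)=(P_I\xi,\Theta P_{I'}\xi). \]
Under $\nu_K^0$, the $Z_I$ are independent phase invariant Gaussian vectors in ${\rm ran}\,P_I\otimes\bC^2$, with covariance $(1+n)\otimes1$. Since $P_I\Theta=\Theta P_{I'}$, we have
\[ P_I\xi^q=q_1Z_I^1+q_2Z_I^2,\qquad \Theta P_{I'}\xi^q=-\overline q_2Z_I^1+\overline q_1Z_I^2 . \]
This is a unitary transformation of $(Z^1_I,Z^2_I)$. Hence $\mathcal B=\sum_I\av{Z_I,({\bf r}_I-1)Z_I}$. Here ${\bf r}_I$ is the multiplication by a Hermitian $2\times2$ matrix with eigenvalues $r_I(z)$ and $r_{I'}(z)$, acting on the second factor. It follows that
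\[ -\log\mathcal Z=\sum_I\tr\big[\log(d_\lambda+P_I{\bf r}_IP_I)-\log(d+1)\big], \]
with traces over ${\rm ran}\,P_I\otimes\bC^2$.

We extend $d_\lambda$ by $M(1+h)$ on the orthogonal complement of ${\rm ran}\,P_I$. We apply the min-max principle and the Golden-Thompson inequality, and then let $M\to\infty$. For every $\tau>0$, this gives
\[ \tr e^{-\tau(d_\lambda+P_I{\bf r}_IP_I)}\le\sum_pe^{-\tau d_\lambda(p)}\,\frac1{L^3}\int_\Lambda\big(e^{-\tau r_I(z)}+e^{-\tau r_{I'}(z)}\big)dz, \]
where $p$ runs over the modes in the range of $P_I$. The two sides agree at $\tau=0$. We insert this bound in $\log x=\int_0^\infty(e^{-\tau}-e^{-\tau x})\,d\tau/\tau$ and use \eqref{eq:count}. With $|I|$ the normalized length of $I$, we obtain
\begin{equation}\label{eq:ent2}
-\frac T{gL^3}\,\bE\log\mathcal Z\ge\sum_I|I|\,\bE\,\Xi(r_I)-o(1),
\end{equation}
where the sum is now over all arcs and
\[ \Xi(r)=D\int_0^K\log\frac{y+r+\lambda{\bf 1}(y\le\kappa)}{y+1}\,dy . \]
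Computing the integral and using $(K+r)\log\frac{K+r}{K+1}\ge r-1$, we find
\begin{equation}\label{eq:Xi}
\Xi(r)\ge\Phi_\lambda(r)+(r-1)D\log(1+K).
\end{equation}

{\it Step 3. Passing to the limit.} The sum $\sum_I|P_I\xi_j^q(0)|^2$ does not depend on $q$. Therefore
\[ \bE|\psi_K(0)|^2=\bE|\ph_j(0)|^2+\sum_I\bE|P_I\xi_j^q(0)|^2 . \]
We add $A$ times this identity to \eqref{eq:ent1}. All quadratic terms on the right side then have non-negative coefficients. By \eqref{eq:ent2} and Fatou's lemma, the lower limit in the statement is at least
\begin{equation}\label{eq:ent3}
\bE\Big[(1+\lambda+A)|\ph_j(0)|^2+\sum_I(1+A-r_I)|P_I\xi_j^q(0)|^2+\sum_I|I|\,\Xi(r_I)\Big]-\eta,
\end{equation}
evaluated on the limiting fields.

By dominated convergence, this bound extends to all $\cG_j$-measurable $q$ and $r_I\in[\lambda_-,A]$. Keeping these variables fixed, we let $j\to\infty$, which replaces $\ph_j,\xi_j$ by $\ph,\xi$. A further approximation gives the bound for all $\cG$-measurable $q$ and $r_I$. We now take $q$ as in the statement, and we let $r_I$ be the value of $r$ at the midpoint of $I$. Conditioning on $\cG$, we can replace $|P_I\xi^q(0)|^2$ by $S^q(I)$ in \eqref{eq:ent3}. The lemma follows by refining the partition and inserting \eqref{eq:Xi}.
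\end{proof}

\subsection{The interaction}

Let $\Omega$ be the event $\alpha+\av{S^q}\le(\log K)^3$. It is translation invariant and it belongs to $\cG$.

\begin{lemma}\label{lm:inter}
There are a unit vector $q$ and an angle $\theta_*$, both translation invariant and $\cG$-measurable, such that on $\Omega$
\[ \Pi\,\bE[W_{\overline\gamma,R}(\psi)|\cG]\ge\cQ_t\big(s^q(\cdot+\theta_*),\alpha\big)-\alpha-\av{s^q}-CR^{-1}(\log K)^9 . \]
\end{lemma}

\begin{proof}
By Lemma \ref{lm:gauss}, we can apply Lemma \ref{lm:trunc} ii) conditionally on $\cG$, with $R$ replaced by $R/8$. On $\Omega$, this gives
\begin{equation}\label{eq:int1}
\bE[W_{\overline\gamma,R}(\psi)|\cG]\ge\widetilde Q(\ph)+\big(\bE[U_{\overline\gamma}(\ph+\xi)|\cG]-Q(\ph)\big)-8R^{-1},
\end{equation}
where $\widetilde Q(X)=\min\{Q(X),R(1+\|X\|^2)/4\}$.

{\it Step 1. The condensate.} By \eqref{eq:coerc}, there is $c_0>0$ such that $\widetilde Q(X)=Q(X)$ for $\|X\|^2\le c_0R$. Moreover, $\widetilde Q(X)\ge cR\|X\|^2$ for $\|X\|^2\ge c_0R/27$. We define
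\[ \zeta(x)=|\ph(x)|^2\,{\bf 1}\Big(\int_{x+2B}|\ph|^2\le c_0R\Big). \]
For $x\in B$, we have $B\subset x+2B\subset3B$. Since $w\ge0$, the first inclusion shows that
\[ \widetilde Q(\ph)\ge\frac12\int_{B\times B}w(x-y)\zeta(x)\zeta(y)\,dxdy . \]
With $\widehat v\ge0$ and $\widehat v(0)=1$, it follows that
\[ \Pi\widetilde Q(\ph)\ge\frac12\int v(x)\,\Pi[\zeta(x)\zeta(0)]\,dx\ge\frac12\big(\Pi\zeta(0)\big)^2 . \]
For the last inequality, apply Bochner's theorem to a mollification of $\zeta$, which is bounded, and use the continuity of $v$. On the other hand, we divide $3B$ into $27$ translates of $B$. The second inclusion gives
\[ |B|\big(\alpha-\Pi\zeta(0)\big)\le27^2\,\Pi\big[\|\ph\|^2\,{\bf 1}(\|\ph\|^2>c_0R/27)\big]\le CR^{-1}\,\Pi\widetilde Q(\ph). \]
If $\Pi\widetilde Q(\ph)\le\alpha^2/2$, we can combine the last two bounds. In either case we obtain
\begin{equation}\label{eq:int2}
\Pi\widetilde Q(\ph)\ge\tfrac12\alpha^2-CR^{-1}\alpha^3 .
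\end{equation}

{\it Step 2. The fluctuations.} We regard spinors as vectors in $\bR^4$ and introduce the real $4\times4$ matrices
\[ G(x)=\bE[\xi(x)\xi(0)^T|\cG]-\bE\,Y_1(x)Y_1(0)^T,\qquad M(x)=\Pi[\ph(x)\ph(0)^T]. \]
We have $\tr G(0)=\av{s^q}$ and $\tr M(0)=\alpha$. Since $G$ is translation invariant, Wick's rule gives
\begin{equation}\label{eq:int3}
\begin{split}
\Pi\big(\bE[U_{\overline\gamma}(\ph+\xi)|\cG]-Q(\ph)\big)=\;&\alpha\av{s^q}+\tfrac12\av{s^q}^2-(t+1)\big(\alpha+\av{s^q}\big)\\
&+\int v(x)\big[\|G(x)\|_{\rm HS}^2+2\av{G(x),M(x)}_{\rm HS}\big]dx .
\end{split}
\end{equation}

The function $M$ is the Fourier transform of a measure with values in the non-negative complex $4\times4$ matrices. Since $h\ph=0$, this measure is supported on $\cC$. Moreover, the range of its density lies in the kernel of the symbol of $h$, regarded as an operator on $\bR^4$-valued functions. A unit vector $e\in\bC^4$ in this kernel, at the point $k_\theta$, defines the real solution $\sqrt2\,{\rm Re}(e\,e^{ik_\theta\cdot x})$, which has the form \eqref{eq:stripes}. We decompose the density into matrices of rank one. This shows that $M$ is $\alpha$ times an average of the spatially averaged correlation functions of the fields \eqref{eq:stripes}.

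The last term in \eqref{eq:int3} is linear in $M$. Hence it does not increase if we replace the average by the field \eqref{eq:stripes} for which this term is smallest. We choose this field measurably, as a function of $G$. We then choose $q$ and $\theta_*$ so that $q$ maps it to the plane wave $\chi_{\theta_*}e^{ik_{\theta_*}\cdot x}$. Since the transformation is orthogonal, we may evaluate the integral in \eqref{eq:int3} on the transformed fields.

In complex notation, a real correlation matrix $G$ corresponds to a normal part $G'$, built from products $\xi\xi^*$, and a pairing part $G''$, built from products $\xi\xi^T$. The scalar product becomes
\[ \av{G,M}_{\rm HS}=\tfrac12{\rm Re}\av{G',M'}_{\rm HS}+\tfrac12{\rm Re}\av{G'',M''}_{\rm HS}. \]
For the transformed fields, $G'(x)=\int e^{ik_\theta\cdot x}\chi_\theta\chi_\theta^*\,ds^q(\theta)$. The pairing part of a plane wave averages to zero. We can drop $\|G''\|_{\rm HS}^2$, because $v\ge0$. The integral in \eqref{eq:int3} is therefore at least
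\[ \tfrac12\av{J*s^q,s^q}+\alpha\,(J*s^q)(\theta_*). \]
With \eqref{eq:int1} and \eqref{eq:int2}, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:low}}

We take $q$ and $\theta_*$ from Lemma \ref{lm:inter}, and we define
\[ r=\lambda_-+r_{t+\lambda_-,\alpha}(\cdot-\theta_*)\quad\text{on }\Omega,\qquad r=\tfrac12\quad\text{on }\Omega^c . \]
By Lemma \ref{lm:F} ii), we have $\lambda_-\le r\le A$, with $A=C(\log K)^3$. For large $K$, $A\le R|B|$. The continuous function $W_{\overline\gamma,R}(X)-A\|X\|^2/|B|$ is then bounded below. By Lemma \ref{lm:trunc} i) and Fatou's lemma,
\[ \liminf\big(\bE\,W_{\gamma_K,R}(\psi_K)-A\,\bE|\psi_K(0)|^2\big)\ge\bE\,W_{\overline\gamma,R}(\psi)-A\,\bE|\psi(0)|^2 . \]
Adding the bound of Lemma \ref{lm:entropy}, we find $\liminf(\cJ_K+\lambda\,\bE|\psi_\kappa(0)|^2)\ge\bE\,\mathcal X-\eta$, where
\[ \mathcal X=\Pi\,\bE[W_{\overline\gamma,R}(\psi)|\cG]+(1+\lambda)\alpha+\av{1-r,s^q}+\av{\Phi_\lambda(r)} . \]

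On $\Omega^c$, the lower bound in Lemma \ref{lm:trunc} i) gives, for large $K$,
\[ \mathcal X\ge\tfrac12(\log K)^3-C(\log K)^2\ge F^\lambda . \]
On $\Omega$, we use Lemma \ref{lm:inter} and \eqref{eq:dual}. If $\lambda\ge0$, then $\Phi_\lambda\ge\Phi$, and we obtain
\[ \mathcal X+CR^{-1}(\log K)^9\ge f_t(\alpha)+\lambda\alpha\ge F^\lambda . \]
If $\lambda=-\kappa$, we write $\cQ_t(s,\alpha)=\cQ_{t+\kappa}(s,\alpha)+\kappa(\alpha+\av s)$. Since $\Phi'(r)=-D\log r$, we have for all $r'\ge0$
\[ \Phi_{-\kappa}(r'+\kappa)-\Phi(r')=-D\int_0^\kappa\log(y+r'+\kappa)\,dy\ge-D\kappa\log(r'+2\kappa). \]
Applying \eqref{eq:dual} at $t+\kappa$, we arrive at
\[ \mathcal X+CR^{-1}(\log K)^9\ge f_{t+\kappa}(\alpha)-D\kappa\av{\log(r_{t+\kappa,\alpha}+2\kappa)}\ge F^{-\kappa}. \]
Since $\eta>0$ was arbitrary, the proposition follows. \qed

\appendix

\section{Condensate density}\label{app:cond}

We prove part c) of Theorem \ref{thm:main}. The density of particles with kinetic energy at most $\kappa g$ differs from $\bE|\psi_\kappa(0)|^2$ by $L^{-3}\tr{\bf 1}(h\le\kappa g)=O(g)$. Hence \eqref{eq:lower} and \eqref{eq:Jlim} imply that
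\begin{equation}\label{eq:cond}
\kappa\,\rho_-^\kappa(t)\ge F^\kappa-F(t),\qquad \kappa\,\rho_+^\kappa(t)\le F(t)-F^{-\kappa}.
\end{equation}
The limits of $\rho^\kappa_\pm(t)$ as $\kappa\to0$ exist by monotonicity.

For the lower bound, let $\alpha_\kappa$ attain the infimum defining $F^\kappa$ up to an error $\kappa^2$. Then $\rho_-^\kappa(t)\ge\alpha_\kappa-\kappa$ and $f_t(\alpha_\kappa)\le F(t)+C\kappa$. By Lemma \ref{lm:F} i), the $\alpha_\kappa$ are bounded, and all their limit points minimize $f_t$. Thus $\lim_{\kappa\to0}\rho^\kappa_-(t)\ge\alpha_-(t)$.

For the upper bound, let $\alpha_\kappa$ attain the infimum defining $F^{-\kappa}$ up to an error $\kappa^2$. Let $s_\kappa$ minimize $\cF_{t+\kappa}(\cdot,\alpha_\kappa)$, and let $r_\kappa=r_{t+\kappa,\alpha_\kappa}$. From \eqref{eq:cond},
\[ 0\le\kappa\,\rho^\kappa_+(t)\le F(t)-\cF_t(s_\kappa,\alpha_\kappa)+\kappa\big[\alpha_\kappa+\av{s_\kappa}+D\av{\log(r_\kappa+2\kappa)}+\kappa\big]. \]
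In particular, $\cF_t(s_\kappa,\alpha_\kappa)\le F(t)+C\kappa(1+\alpha_\kappa)$. By Lemma \ref{lm:F}, along a subsequence $(s_\kappa,\alpha_\kappa)$ converges to a minimizer $(s,\alpha)$ of $\cF_t$, and $r_\kappa\to r_{t,\alpha}$ uniformly. By parts ii) and iii) of that lemma, $s=-D\log r_{t,\alpha}$. With Fatou's lemma, we conclude that
\[ \lim_{\kappa\to0}\rho_+^\kappa(t)\le\alpha+\av s+D\av{\log r_{t,\alpha}}=\alpha\le\alpha_+(t). \]

\section{Properties of the limiting functional}\label{app:F}

\begin{proof}[Proof of Lemma \ref{lm:F}]
By \eqref{eq:v}, the kernel $J$ is continuous and even, with $0\le J\le J(0)=1$. It is positive definite, being the product of the positive definite kernels $\widehat v(k_\theta-k_{\theta'})$ and $|\av{\chi_\theta,\chi_{\theta'}}|^2$. Hence $\cQ_t$ is convex in $s$. We write $J_0=\av J>0$, $u=\alpha+\av s$ and $s=s_+-s_-$.

i) By Jensen's inequality,
\begin{equation}\label{eq:jensen}
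\av{e^{-s_{\rm ac}/D}}\ge e^{\av{s_-}/D}-1 .
\end{equation}
Moreover, $u^2\ge\frac12(\alpha+\av{s_+})^2-\av{s_-}^2$ and $\alpha(J*s)(0)\ge-\alpha\av{s_-}$. These three bounds give the coercivity. The functional $\cQ_t$ is weak-$*$ continuous on bounded sets. The first term of $\cF_t$ is the integral of a convex function of a measure, with the singular part weighted by the recession function. Such integrals are weak-$*$ lower semicontinuous \cite[Theorem 2.34]{AFP}. The minima are therefore attained. We have $F(t)\le\cF_t(0,0)=0$. Finally, mollifying $s$ does not increase the first term, by Jensen's inequality. Hence smooth $s$ suffice.

ii) Let $r=r_{t,\alpha}$, which is the derivative of $\cQ_t(\cdot,\alpha)$ at $s$. Varying $s_{\rm ac}$ by bounded functions, we find $r=e^{-s_{\rm ac}/D}$ almost everywhere. Multiplying the singular part by constants, we find that the integral of $r$ against the singular part vanishes. Hence
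\[ \av{\Phi(r)}-\av{r,s}=D\av{e^{-s_{\rm ac}/D}-1}, \]
and \eqref{eq:dual} follows from the convexity of $\cQ_t$. By strict convexity of the exponential, $s_{\rm ac}$ is unique, and so is $r$. The bounds follow from i) and from $\cF_t(0,\alpha)\le C(1+\alpha^2)$. Limits of minimizers are minimizers, so the uniqueness of $r$ implies its continuity.

iii) Suppose that a minimizer $(s,\alpha)$ has a singular part $m\ne0$, and let $\alpha'=\alpha+\av m$. We average $\cF_t(s_{\rm ac}(\cdot+\theta),\alpha')$ over $\theta$, with respect to the probability measure $(\alpha\delta_0+m)/\alpha'$. The result is
\[ \cF_t(s,\alpha)-\tfrac12\av{J*m,m}-\alpha(J*m)(0)<F(t), \]
which is impossible.

iv) For $\alpha=0$, averaging over rotations shows that the minimum is attained at a constant $s=u_0(t)$. It is determined by
\[ r_0(t):=e^{-u_0(t)/D}=-t+(1+J_0)u_0(t)>0 . \]
The function $F_0(t)=f_t(0)$ is smooth, with $F_0'=-u_0$. Every minimizer $(s,\alpha)$ of $\cF_t$ satisfies $-F'(t-)\le u\le-F'(t+)$. We call a minimizer condensed if $\alpha>0$. In this case, the derivative in $\alpha$ vanishes, i.e.
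\begin{equation}\label{eq:stat}
-t+u+(J*s)(0)=0,\qquad\text{or equivalently}\qquad r_{t,\alpha}(0)=\alpha .
\end{equation}
We make three observations.

First, $r_{t,0}=r_0(t)>0$. By \eqref{eq:stat} and continuity, $\alpha$ is therefore bounded away from zero on condensed minimizers, locally uniformly in $t$.

Second, there are no condensed minimizers if $-t$ is large. Indeed, let $r=r_{t,\alpha}$. Averaging its definition gives
\begin{equation}\label{eq:rav}
\av r=-t+(1+J_0)u .
\end{equation}
If $t\le0$, then \eqref{eq:stat} implies $-t\le2\av{s_-}$ and $u\le\av{s_-}$. With \eqref{eq:jensen} and \eqref{eq:rav}, we get $e^{\av{s_-}/D}\le1+4\av{s_-}$, which bounds $-t$. For large positive $t$, on the other hand,
\[ F(t)\le\cF_t(0,t)=-\frac{t^2}2<-D-\frac{t^2}{2(1+J_0)}\le F_0(t). \]

Third, if $F(t)=F_0(t)$, then every condensed minimizer has $u>u_0(t)$. To see this, let $\tilde s=s-\av s$. With iii) and \eqref{eq:rav}, we can write
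\[ \begin{gathered}
F(t)=\Upsilon(\av r)-\tfrac12J_0\alpha^2-\tfrac12\av{J*\tilde s,\tilde s}+\av{r,\tilde s},\\
\Upsilon(x)=D(x-1)+\frac{x^2-t^2}{2(1+J_0)} .
\end{gathered} \]
In the same way, $F_0(t)=\Upsilon(r_0(t))$. Since $r$ is a decreasing function of $s$, we have $\av{r,\tilde s}\le0$. Thus $\Upsilon(\av r)>\Upsilon(r_0(t))$. As $\Upsilon$ is increasing on $(0,\infty)$, it follows that $\av r>r_0(t)$. By \eqref{eq:rav}, this means that $u>u_0(t)$.

By the second observation, the open set $\mathcal O=\{t:F(t)<F_0(t)\}$ is non-empty and bounded below. For $t\in\mathcal O$, all minimizers are condensed. Suppose that a component of $\mathcal O$ has a finite right endpoint $t_1$. As $t\uparrow t_1$, minimizers accumulate at a minimizer for $t_1$ with $u=-F'(t_1-)$. It is condensed by the first observation, so $-F'(t_1-)>u_0(t_1)$ by the third. However, $F\le F_0$ with equality at $t_1$, which gives $-F'(t_1-)\le u_0(t_1)$. This contradiction shows that $\mathcal O=(t_c,\infty)$ for some $t_c\in\bR$.

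For $t<t_c$, we have $F=F_0$ near $t$, so all minimizers have $u=u_0(t)$. By the third observation, none of them is condensed. As $t\downarrow t_c$, the first observation shows that $\alpha_-(t)$ stays away from zero. In the limit we obtain a condensed minimizer at $t_c$. By the third observation,
\[ -F'(t_c+)>u_0(t_c)=-F'(t_c-). \qedhere \]
\end{proof}

\end{document}
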